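\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{corollary}{\sc Corollary}
\newtheorem{definition}{\sc Definition}
\newtheorem{claim}{\sc Claim}
\newenvironment{proof}{\par\noindent{\sc Proof:} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Deciding $k$-colourability of $P_5$-free graphs in time $n^{O(k^{3/2})}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each fixed $k$, the $k$-colourability of a $P_5$-free graph is known to be
decidable in polynomial time. We determine how the degree of the polynomial
grows with $k$. We give an algorithm that runs in time $n^{O(k^{3/2})}$ and also
handles lists and weights. The constant $3/2$ cannot be lowered unless, for some
$\delta>0$, 3-SAT with $M$ clauses can be solved in time $2^{O(M^{1-\delta})}$.
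\end{abstract}

\section{Introduction}

A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. The
path on $t$ vertices is denoted $P_t$, and $+$ denotes disjoint union. The
$k$-{\sc colourability} problem asks whether the vertices of a graph can be
partitioned into $k$ sets, none of which contains an edge.

The class of $P_5$-free graphs lies at the boundary of tractability for this
problem. Computing the chromatic number of a $P_5$-free graph is NP-hard
\cite{kral}, and so is $5$-{\sc colourability} of $P_6$-free graphs
\cite{huang}. However, Ho\`ang, Kami\'nski, Lozin, Sawada and Shu \cite{hklss}
solved $k$-{\sc colourability} of $P_5$-free graphs, with lists, in polynomial
time for every fixed $k$. Their result was extended to $(P_5+sP_1)$-free graphs
in \cite{cgkp} and explained in terms of mim-width in \cite{bhmp}. Lokshtanov,
Rz\k{a}\.zewski, Saurabh, Sharma and Zehavi \cite{lrssz} showed that a maximum
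weight list $k$-colourable induced subgraph of a $P_5$-free graph can be found
in time $n^{O(k^4)}$. Recently Rz\k{a}\.zewski \cite{rz} proved that
$k$-{\sc colourability} is W[1]-hard with parameter $k$, even for $2P_2$-free
graphs. The degree of the polynomial should therefore be expected to grow with
$k$. Table~\ref{table} collects these bounds.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Problem & Bound & Reference\\
\hline
list $k$-colouring & $O((kn)^{k^6})$ & \cite{hklss}\\
weighted version & $n^{O(\omega)}$, with $k$ treated as a constant & \cite{ckprs}\\
weighted version & $n^{O(k^4)}$ & \cite{lrssz}\\
weighted version & $n^{O(k^{3/2})}$ & Theorem~\ref{thm:main}\\
\hline
$k$-colourability & W[1]-hard; not $f(k)n^{o(k)}$ under ETH & \cite{rz}\\
$k$-colourability & not $n^{O(k^{3/2-\varepsilon})}$ under (H) below & Corollary~\ref{cor:lower}\\
\hline
\end{tabular}
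\caption{Bounds for $P_5$-free graphs with $n$ vertices and clique number $\omega$}
\label{table}
\end{center}
\end{table}

In this paper, we show that the right degree is $k^{3/2}$. We give a
deterministic $n^{O(k^{3/2})}$ algorithm for a weighted problem that includes
list $k$-colouring and maximum weight $k$-colourable induced subgraph. In the
other direction, we encode any system of $m$ binary constraints as the
$k$-colourability of a $P_5$-free graph with $k=O(m^{2/3})$. This excludes a
running time of $n^{O(k^{3/2-\varepsilon})}$, for every $\varepsilon>0$, under
the following hypothesis.
\begin{itemize}
\item[(H)] There is no $\delta>0$ such that 3-SAT with $M$ clauses can be solved
in time $2^{O(M^{1-\delta})}$.
\end{itemize}
By the sparsification lemma, in the form given in \cite{cip}, one may count
variables instead of clauses. We use (H) because a refutation of the stronger
Exponential Time Hypothesis (ETH) has been announced; as noted in \cite{bpr},
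that refutation does not affect (H).

The second row of the table needs a comment. Chudnovsky, King, Pilipczuk,
Rz\k{a}\.zewski and Spirkl \cite{ckprs} find a largest induced subgraph of a
$P_5$-free graph with a homomorphism to a target graph in time $n^{O(\omega)}$.
In \cite{rz} this is quoted as an $n^{O(k)}$ algorithm for list $k$-colouring.
However, the theorem of \cite{ckprs} is stated for a \emph{fixed} target graph,
here $K_k$, so the constant in its exponent may depend on $k$. By our reduction,
an $n^{O(k)}$ algorithm with an absolute constant would solve 3-SAT in time
$2^{O(M^{2/3}\log M)}$.

Our algorithm rests on a separator theorem: a $k$-colourable $P_5$-free graph
has a balanced cut that is crossed by no induced matching with more than
$21\sqrt{k}$ edges. We prove, unconditionally, that the order $\sqrt{k}$ is best
possible. It follows that $P_5$-free graphs have unbounded sim-width, which
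answers a question left open by Bergougnoux, Korhonen and Razgon \cite{bkr}.

Section~\ref{sec:defs} contains the definitions and the known results that we
use. Section~\ref{sec:algo} presents the algorithm and proves the separator
theorem. Section~\ref{sec:lower} gives the lower bounds, and
Section~\ref{sec:summary} closes with some open problems.

\section{Background and Definitions}\label{sec:defs}

Throughout, $G=(V,E)$ is a simple graph with $n\ge 2$ vertices, and all
constants hidden by $O(\cdot)$ are absolute. We write $N(v)$ for the set of
neighbours of $v$, and put $N[v]=N(v)\cup\{v\}$ and
$N[X]=\bigcup_{v\in X}N[v]$. A subscript is added when the graph is not $G$. A
set of vertices is \emph{stable} if it contains no edge. Two sets are
\emph{anticomplete} if they are disjoint and no edge joins them. An
\emph{induced matching} is a set of pairwise anticomplete edges. The weight of a
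set is the sum of the weights of its elements.

\begin{definition}
A \emph{partial $k$-colouring} assigns colours from $\{1,\ldots,k\}$ to some of
the vertices so that each colour class is stable. Given an integer $w(v,c)$ for
every vertex $v$ and colour $c$, the \emph{weighted $k$-colouring problem} asks
for a partial $k$-colouring $f$ that maximizes the sum of $w(v,f(v))$ over the
coloured vertices $v$.
\end{definition}

To solve list colouring with lists $l(v)\subseteq\{1,\ldots,k\}$, put $w(v,c)=1$
for $c\in l(v)$ and $w(v,c)=-1$ otherwise, and test whether the optimum is $n$.
Replacing $1$ by a vertex weight gives the induced subgraph problem. In running
times, we count an addition or comparison of weights as one step.

\begin{definition}
An edge \emph{crosses} a set $A\subseteq V$ if exactly one of its ends is in
$A$. We let $\nu(A)$ be the largest size of an induced matching of $G$ all of
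whose edges cross $A$.
\end{definition}

Clearly $\nu(A)=\nu(V\setminus A)$ and $\nu(A\cup B)\le\nu(A)+\nu(B)$. The
\emph{sim-width} of $G$ \cite{kkst} is the minimum, over trees of maximum degree
three whose leaves are the vertices of $G$, of the largest value of $\nu$ on a
cut given by an edge of the tree.

The next observation is familiar from \cite{hklss}.

\begin{lemma}\label{lem:mixed}
If $uv$ and $u'v'$ are anticomplete edges of a $P_5$-free graph, then no vertex
is adjacent to exactly one of $u,v$ and to exactly one of $u',v'$. Consequently
$\nu(N(x))\le1$ and $\nu(N[x])\le 1$ for every vertex $x$.
\end{lemma}

\begin{proof}
Such a vertex has a neighbour in both edges, so it is not one of the four ends,
and together with them it induces a $P_5$. An edge that crosses $N[x]$ also
crosses $N(x)$.
\end{proof}

We also use the path argument of Gy\'arf\'as \cite{gyarfas}.

\begin{lemma}\label{lem:gyarfas}
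A $P_5$-free graph $G$ with non-negative vertex weights has a set $X$ of at most
three vertices such that each component of $G-N[X]$ has at most half of the
total weight.
\end{lemma}

\begin{proof}
Suppose not. Let $C_0$ be the component of $G$ with more than half of the
weight, and let $v_1\in C_0$. For $i=1,2,3$, let $C_i\subseteq C_{i-1}$ be the
component of $G-N[\{v_1,\ldots,v_i\}]$ with more than half of the weight. Since
$C_{i-1}\cup\{v_i\}$ is connected, we can choose $v_{i+1}\in C_{i-1}\cap N(v_i)$
with a neighbour in $C_i$. Then $v_1,\ldots,v_4$ and a neighbour of $v_4$ in
$C_3$ induce a $P_5$.
\end{proof}

A \emph{minimal triangulation} of $G$ is a chordal graph obtained from $G$ by
adding an inclusion-minimal set of edges. The following is part of the
description of minimal triangulations by Parra and Scheffler \cite{ps}; see also
\cite{bt}.

\begin{theorem}\label{thm:ps}
Let $F$ be a minimal triangulation of $G$ and let $xy$ be an edge of $F$ but not
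of $G$. Then $x$ and $y$ lie in a clique $S$ of $F$ such that the components of
$F-S$ and $G-S$ have the same vertex sets, and there are two components of $G-S$
in each of which every vertex of $S$ has a neighbour in $G$.
\end{theorem}

The next result is the case of stable sets in the container theorem of
Abrishami, Chudnovsky, Pilipczuk, Rz\k{a}\.zewski and Seymour \cite{acprs}. It
builds on the work of Lokshtanov, Vatshelle and Villanger \cite{lvv}.

\begin{theorem}\label{thm:containers}
Given a $P_5$-free graph $G$, one can compute in polynomial time a family
$\mathcal{X}$ of vertex sets with the following property. For every stable set
$I$ of $G$ and every maximal clique $\Omega$ of a minimal triangulation of $G$,
some $Z\in\mathcal{X}$ satisfies $\Omega\subseteq Z$ and $Z\cap I=\Omega\cap I$.
\end{theorem}

\section{The Algorithm}\label{sec:algo}

Let $G$ be a $P_5$-free graph with weights $w$. Number the pairs $(v,c)$ from
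$0$ to $nk-1$ and replace the weight of the $i$th pair by $2^{nk}w(v,c)+2^i$.
Different partial colourings now have different weights, and the unique optimum
$f^*$ is also optimal for the original weights.

Let $\mathcal{Z}$ consist of the family $\mathcal{X}$ of
Theorem~\ref{thm:containers} together with the sets $N(x)$, $x\in V$. A
\emph{profile} is a tuple $X=(X_1,\ldots,X_k)$ in which each $X_c$ is obtained
from $V$ by removing some members of $\mathcal{Z}$, with at most $674k^{3/2}$
removals in total. We think of $X_c$ as the set of vertices that may receive
colour $c$. As in \cite{hklss}, two adjacent vertices are \emph{dependent} if
they both lie in some $X_c$. Let $G_X$ be the graph on $V$ whose edges are the
dependent pairs. To \emph{trim} a partial colouring $g$ to $X$ is to uncolour
every vertex $v$ with $v\notin X_{g(v)}$.

\medskip
\noindent\underline{\textsf{Algorithm}}
\begin{enumerate}
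\item List all profiles. Let $\mathcal{G}$ be the set of partial colourings with
at most one coloured vertex.
\item Perform $n$ rounds. In each round, do the following for every profile $X$.
Trim a copy of each member of $\mathcal{G}$ to $X$. On each component of $G_X$,
select the trimmed colouring whose restriction to that component has the largest
weight. Add the union of the selected restrictions to $\mathcal{G}$.
\item Return the member of $\mathcal{G}$ of largest weight.
\end{enumerate}

Every union formed in Step 2 is a partial colouring, since two adjacent vertices
of the same colour would lie in one component of $G_X$. We have to show that
$f^*$ eventually enters $\mathcal{G}$. For this we prove a separator theorem and
then use it to decompose $V$. The decomposition depends on $f^*$ and is needed
only in the analysis. The device of improving a table of solutions towards a
unique optimum is also used in \cite{acprs}.

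\subsection{Balanced Cuts Crossed by Small Induced Matchings}

We begin with three lemmas about a $P_5$-free graph $G$.

\begin{lemma}\label{lem:three}
Let $u_1v_1,u_2v_2,u_3v_3$ be an induced matching, and let
$w_i\in N(v_i)\setminus N(u_i)$ for $i=1,2,3$, with no edge among $w_1,w_2,w_3$.
Then for some $i\ne l$, the vertex $w_l$ is adjacent to neither $u_i$ nor $v_i$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{lem:mixed}, $w_l$ is adjacent to both $u_i$ and $v_i$
whenever $i\neq l$. Then the $w_l$ are distinct and are not ends of the
matching, and $u_1,w_2,u_3,w_1,u_2$ is an induced $P_5$.
\end{proof}

\begin{lemma}\label{lem:Y}
Let $u_1v_1,\ldots,u_tv_t$ be an induced matching and let $z$ be a vertex
anticomplete to each of its edges. Put
$Y_i=(N(z)\cap N(v_i))\setminus N(u_i)$ and $Y=Y_1\cup\cdots\cup Y_t$. Then
$\nu(Y)\le5$.
\end{lemma}

\begin{proof}
Suppose there is an induced matching of six edges $ab$ with $a\in Y$ and
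$b\notin Y$. By Lemma~\ref{lem:mixed}, at least five of them have $b\in N(z)$.
Assign to each of these an index $i$ with $a\in Y_i$. Since
$b\in N(z)\setminus Y_i$, the edge $ab$ crosses $N(v_i)$ or $N(u_i)$. So each
index is assigned at most twice, and at least three indices occur. After
renumbering, we have distinct pairwise non-adjacent vertices $a_i\in Y_i$,
$i=1,2,3$. By Lemma~\ref{lem:three}, some $a_l$ is adjacent to neither $u_i$ nor
$v_i$, where $i\ne l$. Then $u_i,v_i,a_i,z,a_l$ is an induced $P_5$.
\end{proof}

\begin{lemma}\label{lem:Q}
Let $Q$ be a stable set, $uv$ an edge and $z$ a vertex anticomplete to
$\{u,v\}$. Suppose that $Q$ contains a vertex $w\in N(v)\setminus N(u)$ and a
vertex $r\in N(v)\cap N(z)$. Then $Q\cap N(z)\subseteq N(u)\cup N(v)$.
\end{lemma}

\begin{proof}
Suppose $q\in Q\cap N(z)$ is adjacent to neither $u$ nor $v$. If $w$ is adjacent
to $z$, then $u,v,w,z,q$ is an induced $P_5$. Otherwise $w,v,r,z,q$ is one.
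\end{proof}

The following lemma is the heart of the upper bound.

\begin{lemma}\label{lem:expansion}
Let $\mu:V\to[0,1]$ be a weight function on a $P_5$-free graph such that the
vertices of positive weight are covered by $k$ stable sets. If
$\nu(A)\ge\min\{\mu(A),\mu(V\setminus A)\}$ for every $A\subseteq V$, then
$\mu(V)\le20\sqrt{k}$.
\end{lemma}

\begin{proof}
Let $W=\mu(V)$ and suppose $W>20\sqrt k$. By hypothesis, a set $A$ with
$\nu(A)\le s$ has weight at most $s$ or at least $W-s$. We use this in the
following form.
\begin{itemize}
\item[($*$)] Let $A_1,\ldots,A_t$ be sets of weight at most $a$ such that every
union of some of them has $\nu\le s$. If $2s+a<W$, then
$\mu(A_1\cup\cdots\cup A_t)\le s$.
\end{itemize}
Indeed, otherwise the first union $A_1\cup\cdots\cup A_i$ of weight more than
$s$ has weight at most $s+a<W-s$.

Let $D$ be the set of vertices $v$ with $\mu(V\setminus N(v))\le1$. Since
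$\nu(N(v))\le1$, each $v\notin D$ has $\mu(N(v))\le 1$.

\begin{claim}
$\nu(D)\le 1$ and $\mu(V\setminus D)\le1$.
\end{claim}

If $u\in D$ and $v\notin D$, then $N(u)\setminus N(v)$ has weight at least
$W-2>W/2$. By Lemma~\ref{lem:mixed}, two anticomplete edges crossing $D$ would
give two disjoint sets of this kind. Hence $\nu(D)\le1$. Now apply
Lemma~\ref{lem:gyarfas} to $G-D$, obtaining a set $X$. An edge that crosses a
union of components of $G-D-N[X]$ also crosses $D$ or one of the sets $N[x]$,
$x\in X$. So every such union has $\nu\le4$. By ($*$) with $a=W/2$, these
components have total weight at most $4$. Each $N[x]$ has weight at most $2$, so
$\mu(V\setminus D)\le10$. Thus $\mu(D)>1$, and $\nu(D)\le1$ gives
$\mu(V\setminus D)\le1$. This proves the claim.

\medskip
Partition the vertices of $D$ of positive weight into at most $k$ stable sets,
and discard those of weight less than $W/(2k)$. The remaining sets
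$Q_1,\ldots,Q_p$ have total weight at least $W/2-1$. Define
\[
U_j=\{u\in D:\ \mu(Q_j\setminus N(u))\ge\mu(Q_j)/2\}.
\]
Then $Q_j\subseteq U_j$. Counting non-adjacent pairs in two ways gives
\[
\mu(U_j)\,\mu(Q_j)/2\ \le\ \sum_{q\in Q_j}\mu(q)\,\mu(V\setminus N(q))\ \le\ \mu(Q_j),
\]
so $\mu(U_j)\le2$.

\begin{claim}
If $U$ is a union of some of the sets $U_j$, then $\nu(U)\le2+48k/W$.
\end{claim}

Take an induced matching whose edges cross $U$. As $U\subseteq D$ and
$\nu(D)\le1$, at most one of its edges has an end outside $D$. Let the other
edges be $u_0v_0,\ldots,u_tv_t$, with $u_i\in U$ and $v_i\in D\setminus U$. It
suffices to show that $t\le48k/W$.

For each $i$ choose $j(i)$ with $u_i\in U_{j(i)}\subseteq U$. By weight, $u_i$
is adjacent to at most half of $Q_{j(i)}$, while every $v_l$ is adjacent to more
than half of it. Therefore $Q_{j(i)}$ contains a vertex
$w_i\in N(v_i)\setminus N(u_i)$, and it contains a common neighbour of $v_i$ and
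$v_l$ for each $l$. Lemma~\ref{lem:Q} gives
\begin{equation}\label{eq:dom}
Q_{j(i)}\cap N(v_l)\subseteq N(u_i)\cup N(v_i)\qquad\text{for all } l\ne i.
\end{equation}
If three indices $i$ had the same value $j(i)$, their vertices $w_i$ would lie
in one stable set, and (\ref{eq:dom}) would contradict Lemma~\ref{lem:three}. So
each value occurs at most twice.

Put $z=v_0$, and define $Y_1,\ldots,Y_t$ and $Y$ as in Lemma~\ref{lem:Y}. Each
$Y_i$ has weight at most $1$ because $u_i\in D$. By Lemma~\ref{lem:Y}, applied
to subsets of the matching, every union of sets $Y_i$ has $\nu\le5$. Hence
$\mu(Y)\le5$ by ($*$). For $i\ge1$, (\ref{eq:dom}) with $l=0$ shows that
\[
Q_{j(i)}\setminus N(u_i)\subseteq Y\cup(V\setminus N(z)).
\]
The left side has weight at least $W/(4k)$ and the right side has weight at most
$6$. Since the sets $Q_j$ are disjoint, there are at most $24k/W$ distinct
values among $j(1),\ldots,j(t)$. Thus $t\le48k/W$, which proves the claim.

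\medskip
We have $2+48k/W\le5\sqrt k$. So ($*$), with $a=2$ and $s=5\sqrt k$, shows that
$U_1\cup\cdots\cup U_p$ has weight at most $5\sqrt k$. But this set contains
every $Q_j$, so its weight is at least $W/2-1>9\sqrt k$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:cut}
Let $\mu$ be a non-negative weight function of total weight $t>0$ on a
$P_5$-free graph. Suppose that the vertices of positive weight are covered by
$k$ stable sets and that no vertex has weight more than $t/(28\sqrt k)$. Then
there is a set $A$ with $t/4\le\mu(A)\le3t/4$ and $\nu(A)\le21\sqrt k$.
\end{theorem}

\begin{proof}
Scale the weights so that $t=28\sqrt k$. Among the sets $A$ with
$\nu(A)\le\mu(A)\le3t/4$, which include the empty set, choose one of largest
weight. It is enough to show that $\mu(A)\ge t/4$. Suppose not, and let $\mu'$
be obtained from $\mu$ by giving weight zero to the vertices of $A$. Then
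$\mu'(V)>21\sqrt k$. By Lemma~\ref{lem:expansion}, there is a set $B$ with
$\nu(B)<\mu'(B)\le\mu'(V)/2$. Now $A\cup B$ is heavier than $A$, and
\[
\nu(A\cup B)\le\mu(A)+\mu'(B)=\mu(A\cup B)\le 5t/8,
\]
contrary to the choice of $A$.
\end{proof}

\subsection{Removing the Dependencies Across a Cut}

In this subsection we deal with one colour. Fix a maximal stable set $I$ of $G$.
Turning $V\setminus I$ into a clique makes $G$ chordal. Hence $G$ has a minimal
triangulation $F$ in which no added edge has an end in $I$. We fix such an $F$,
following \cite{lvv}.

A \emph{piece} is a set of vertices that is connected in $F$ and meets $I$. A
piece is \emph{split} by $U$ if it meets both $U$ and $V\setminus U$. A
\emph{packing} for $U$ is a family of pieces that are split by $U$ and pairwise
anticomplete in $F$. Let $\sigma(U)$ be the largest size of a packing for $U$.

\begin{lemma}\label{lem:cover}
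For every $U\subseteq V$ there are at most $\sigma(U)$ members of $\mathcal{Z}$,
each disjoint from $I$, whose union contains an end of every edge of $G$ that
crosses $U$.
\end{lemma}

\begin{proof}
Take a clique tree of $F$. The maximal cliques that meet a given piece form a
subtree, and two pieces have disjoint subtrees exactly when they are
anticomplete in $F$. For a family of subtrees of a tree, the least number of
nodes meeting them all equals the largest number of pairwise disjoint members.
So there are $\sigma(U)$ maximal cliques of $F$ such that every piece split by
$U$ meets one of them.

Let $\Omega$ be one of these cliques. If $\Omega\cap I=\emptyset$, choose a set
$Z\supseteq\Omega$ disjoint from $I$ by Theorem~\ref{thm:containers}. Otherwise
$\Omega\cap I$ is a single vertex $y$, and $\Omega\subseteq N[y]$ because no
added edge contains $y$. In this case choose $Z=N(y)$.

Let $uv$ be an edge of $G$ crossing $U$. As $I$ is maximal, there is a vertex
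$x\in I\cap N[u]$. The piece $\{u,v,x\}$ meets one of our cliques $\Omega$. If
$\Omega\cap I=\emptyset$, then $u$ or $v$ lies in $\Omega\subseteq Z$. If
$\Omega\cap I=\{y\}$, then either $x=y$ or one of $u,v$ lies in $\Omega$. In
both cases one of $u,v$ lies in $N[y]$, and so one of them lies in $N(y)$.
\end{proof}

\begin{lemma}\label{lem:sigma}
For every $A\subseteq V$ we have $\sigma(A)\le\nu(A)$.
\end{lemma}

\begin{proof}
From the $i$th piece of a largest packing for $A$, choose an edge $x_iy_i$ of
$F$ that crosses $A$. We construct a set $R_i\supseteq\{x_i,y_i\}$ that is
connected in $G$ and has $N_F[R_i]=N_F[\{x_i,y_i\}]$. If $x_iy_i\in E$, take
$R_i=\{x_i,y_i\}$. Otherwise let $S$ and two components be as in
Theorem~\ref{thm:ps}. If $x_i$ had a non-neighbour in each of these components,
each would contain an edge of $G$ crossing $N(x_i)$, contrary to
Lemma~\ref{lem:mixed}. So one of them, say $C$, is contained in $N(x_i)$. Choose
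$d\in C\cap N(y_i)$. Then $N_F[d]\subseteq C\cup S\subseteq N_F[x_i]$, and we
take $R_i=\{x_i,d,y_i\}$.

For $i\ne j$, the set $N_F[R_i]$ avoids $x_j$ and $y_j$. Hence $R_i$ avoids
$N_F[\{x_j,y_j\}]=N_F[R_j]$. The sets $R_i$ are therefore pairwise anticomplete,
and each contains an edge of $G$ that crosses $A$.
\end{proof}

The next lemma says that the cost $\sigma(U)$ is carried by a stable set, which
can then be divided by a cut.

\begin{lemma}\label{lem:local}
For every $U\subseteq V$ there is a set $T\subseteq I$ with $|T|=\sigma(U)$ such
that, for all $A\subseteq V$,
\[
\sigma(U\cap A)\le|T\cap A|+4\nu(A).
\]
\end{lemma}

\begin{proof}
Let $\mathcal{B}$ be a largest packing for $U$, and form $T$ by choosing one
vertex of $I$ from each of its pieces. Fix $A$, and put $s=\nu(A)$. By
Lemma~\ref{lem:sigma}, every packing for $A$ has at most $s$ pieces.

Let $\mathcal{B}_0$ consist of the pieces of $\mathcal{B}$ that are disjoint
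from $A$. Every other piece of $\mathcal{B}$ is contained in $A$ or split by
$A$, so $|\mathcal{B}|-|\mathcal{B}_0|\le|T\cap A|+s$. From a largest packing
for $U\cap A$, delete the pieces split by $A$, and call the remaining family
$\mathcal{B}_1$. Then $|\mathcal{B}_1|\ge\sigma(U\cap A)-s$, and every piece of
$\mathcal{B}_1$ is contained in $A$ and split by $U$.

Form a bipartite graph $J$ on $\mathcal{B}_0\cup\mathcal{B}_1$ by joining two
pieces when $F$ has an edge between them. The pieces are pairwise disjoint, so
$J$ arises from $F$ by deleting vertices and contracting edges. Thus $J$ is
chordal and bipartite, that is, a forest. Let $\tau$ be the size of a largest
matching of $J$. Contracting the edges of this matching and $2$-colouring the
resulting forest shows that $J$ has an induced matching with at least $\tau/2$
edges. The union of the two pieces joined by such an edge is a piece split by
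$A$, and these unions form a packing for $A$. Hence $\tau\le2s$.

By K\"onig's theorem, we can delete $\tau$ vertices of $J$ so that no edge
remains. The remaining pieces form a packing for $U$, so
$|\mathcal{B}_0|+|\mathcal{B}_1|-\tau\le|\mathcal{B}|$. Altogether,
\[
\sigma(U\cap A)\le s+|\mathcal{B}_1|\le s+\tau+|\mathcal{B}|-|\mathcal{B}_0|
\le|T\cap A|+4s .
\]
\end{proof}

\subsection{Decomposing the Vertex Set}

For each colour $c$, extend the class of colour $c$ in $f^*$ to a maximal stable
set $I_c$. Let $\sigma_c$ be the function of the previous subsection for
$I=I_c$, and put $\kappa=\sigma_1+\cdots+\sigma_k$. Call a set $U$ \emph{cheap}
if $\kappa(U)\le337k^{3/2}$. The set $V$ is cheap, since $\kappa(V)=0$. We now
follow the scheme by which Robertson and Seymour \cite{rs} obtain a
decomposition from balanced separators.

\begin{lemma}\label{lem:split}
Every cheap set $U$ with at least two vertices can be partitioned into two
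non-empty cheap sets.
\end{lemma}

\begin{proof}
Let $t=\kappa(U)$. Suppose first that $t\le336k^{3/2}$, and pick $v\in U$. At
most one piece of a packing contains $v$. So $\kappa(\{v\})\le k$ and
$\kappa(U\setminus\{v\})\le t+k$, and both sets are cheap.

Now suppose $t>336k^{3/2}$. Let $T_c\subseteq I_c$ be given by
Lemma~\ref{lem:local}, and let $\mu(v)$ be the number of colours $c$ with
$v\in T_c$. Then $\mu(V)=t$ and $\mu(v)\le k\le t/(28\sqrt k)$. Let $A$ be the
set given by Theorem~\ref{thm:cut}. Summing the inequality of
Lemma~\ref{lem:local} over the colours, we get
\[
\kappa(U\cap A)\le\mu(A)+4k\nu(A)\le 3t/4+84k^{3/2}<t.
\]
In the same way, $\kappa(U\setminus A)<t$. So both sets are cheap. Neither
equals $U$, so neither is empty.
\end{proof}

\begin{lemma}\label{lem:correct}
For every non-empty cheap set $U$, after $|U|-1$ rounds of Step 2 some member of
$\mathcal{G}$ agrees with $f^*$ on $U$.
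\end{lemma}

\begin{proof}
We use induction on $|U|$. Step 1 settles the case $|U|=1$. Otherwise, partition
$U$ into $U_1$ and $U_2$ by Lemma~\ref{lem:split}. After $|U|-2$ rounds,
$\mathcal{G}$ contains colourings $g_1,g_2$ that agree with $f^*$ on $U_1,U_2$
respectively.

For each colour $c$, apply Lemma~\ref{lem:cover} with $I=I_c$ to both $U_1$ and
$U_2$, and obtain $X_c$ by removing the resulting sets from $V$. This takes at
most $\kappa(U_1)+\kappa(U_2)\le674k^{3/2}$ removals, so $X$ is a profile.
Moreover $I_c\subseteq X_c$ for each $c$, and no edge of $G_X$ crosses $U_1$ or
$U_2$.

Let $C$ be a component of $G_X$ that meets $U$. Then $C\subseteq U_i$ for some
$i$, and $g_i$ still agrees with $f^*$ on $C$ after it is trimmed to $X$. Let
$g$ be any partial colouring trimmed to $X$. Using $g$ on $C$ and $f^*$
elsewhere gives a partial colouring, since an edge with both ends of colour $c$
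would lie in $X_c$ and so could not leave $C$. As $f^*$ is the unique optimum,
$g$ has smaller weight on $C$ than $f^*$ unless the two agree on $C$. Hence the
colouring built for $X$ in the next round agrees with $f^*$ on every such $C$,
and therefore on $U$.
\end{proof}

Taking $U=V$ shows that the \textsf{Algorithm} returns $f^*$.

\medskip
\noindent{\bf Analysis.} Let $b=\lfloor674k^{3/2}\rfloor$. There are at most
$2^{b+k}$ ways to decide how many sets are removed for each colour, and
$|\mathcal{Z}|=n^{O(1)}$. So the number of profiles is at most
$2^{b+k}|\mathcal{Z}|^b=n^{O(k^{3/2})}$. Each of the $n$ rounds adds at most one
colouring per profile to $\mathcal{G}$, and each of these is computed in time
polynomial in $n$, $k$ and $|\mathcal{G}|$. We have proved the following.

\begin{theorem}\label{thm:main}
The weighted $k$-colouring problem for $P_5$-free graphs can be solved in time
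$n^{O(k^{3/2})}$.
\end{theorem}

\begin{corollary}
For a $P_5$-free graph, in time $n^{O(k^{3/2})}$ one can find a $k$-colouring,
or a colouring from given lists contained in $\{1,\ldots,k\}$, whenever one
exists. A maximum weight $k$-colourable induced subgraph can be found within the
same time.
\end{corollary}

\section{The Lower Bound}\label{sec:lower}

A \emph{constraint system} has variables with values in $\{1,\ldots,N\}$ and $m$
constraints, each of which forbids some pairs of values of two distinct
variables. We shall represent each variable by a $2P_2$-free gadget that uses
$13$ colours. Selector gadgets also underlie the reduction of \cite{rz}. What
takes us beyond a linear exponent is that about $m^{1/3}$ gadgets can share
their colours without creating a $P_5$. The sharing is governed by an embedding
of the system in a host graph, in the spirit of Marx \cite{marx}. We call the
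vertices of host graphs \emph{nodes}.

\subsection{Assembling a $P_5$-free Graph}

We regard nodes and edges as sets of one and two nodes, respectively.

\begin{lemma}\label{lem:square}
Assign to each vertex $v$ of a graph a node or an edge $\rho(v)$ of a graph $R$.
Suppose that non-adjacent vertices receive intersecting sets, and that vertices
receiving the same edge are non-adjacent. Let $uv$ and $u'v'$ be anticomplete
edges. If the edges among $\rho(u),\rho(v),\rho(u'),\rho(v')$ contain no cycle,
then these four sets have a common node.
\end{lemma}

\begin{proof}
Each of $\rho(u),\rho(v)$ meets each of $\rho(u'),\rho(v')$. If $\rho(u')$ and
$\rho(v')$ are disjoint, then $\rho(u)$ and $\rho(v)$ are edges joining them. As
there is no cycle, they are the same edge, which is impossible since $u$ and $v$
are adjacent. So $\rho(u')$ meets $\rho(v')$, and by symmetry $\rho(u)$ meets
$\rho(v)$. Pairwise intersecting sets of size at most two have a common node
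unless three of them form a triangle.
\end{proof}

An \emph{embedding} of a graph $\Gamma$ in a graph $R$ is a homomorphism $h$
that maps distinct edges to distinct edges. It may map many vertices to one
node. Suppose that we have an embedding $h$, and a $2P_2$-free \emph{gadget}
$G_a$ for each vertex $a$ of $\Gamma$. Assume that no vertex lies in three
gadgets, that $G_a$ and $G_b$ share vertices only if $ab$ is an edge of
$\Gamma$, and that the shared set $Z_{ab}$ is stable in both. For a vertex $v$
of a gadget, put $\rho(v)=\{h(a):v\in G_a\}$.

\begin{definition}
The \emph{assembly} is the graph on the vertices of all the gadgets in which $u$
and $v$ are adjacent if they are adjacent in some gadget or if
$\rho(u)\cap\rho(v)=\emptyset$.
\end{definition}

Vertices $v$ with the same edge $\rho(v)$ lie in the same set $Z_{ab}$, so the
hypotheses on $\rho$ in Lemma~\ref{lem:square} hold. It also follows that, for
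each node $r$, the set $V_r=\{v:r\in\rho(v)\}$ induces the disjoint union of the
gadgets $G_a$ with $h(a)=r$. We call these the gadgets \emph{at} $r$.

\begin{lemma}\label{lem:assembly}
If $R$ has no cycle of length three or four, then the assembly is $P_5$-free. If
$R$ is bipartite, then the assembly is $(P_5+P_1)$-free.
\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_5$ be an induced path, and suppose that the edges among the
sets $\rho(v_i)$ contain no cycle of length three or four. By
Lemma~\ref{lem:square}, $v_1,v_2,v_4,v_5$ lie in one set $V_r$. Gadgets are
$2P_2$-free, so $v_1v_2$ and $v_4v_5$ lie in different gadgets at $r$. Since
$v_3$ has a neighbour in both, $v_3\notin V_r$. As $\rho(v_3)$ meets $\rho(v_1)$
and $\rho(v_5)$, we have $\rho(v_1)=\{r,r'\}$ and $\rho(v_5)=\{r,r''\}$ with
$r',r''\in\rho(v_3)$. If $r'=r''$, then $v_1$ and $v_5$ lie in the same set
$Z_{ab}$, and hence in the same gadget at $r$. Otherwise
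$\rho(v_1),\rho(v_3),\rho(v_5)$ form a triangle. Both cases are contradictory.

Thus every induced $P_5$ yields a cycle of length three or four in $R$, which
proves the first statement. If a vertex $v$ is anticomplete to the path, then
every edge of this cycle meets $\rho(v)$. But in a bipartite graph, the edges
that meet a given node or edge form a forest.
\end{proof}

Let $\Gamma^{(j)}$ be obtained from $\Gamma$ by replacing each edge by a path
with $j$ edges.

\begin{lemma}\label{lem:embed}
Let $\Gamma$ have $m\ge1$ edges, maximum degree at most three and no isolated
vertex. In polynomial time one can find
\begin{enumerate}
\item[(i)] an embedding of $\Gamma^{(4)}$ in a graph with $\Theta(m^{2/3})$
nodes and no cycle of length three or four, and
\item[(ii)] an embedding of $\Gamma^{(2)}$ in a bipartite graph with
$O(m^{1/2})$ nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a prime $q$ with $40m^{1/3}\le q\le160m^{1/3}$. Let $R$ be the
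point--line incidence graph of the affine plane of order $q$. It has $2q^2+q$
nodes and no cycle of length three or four. Put
$L=\lfloor q^2/400\rfloor\ge q^2/800$. Colour the edges of $\Gamma$ greedily
with five colours, and divide the colour classes into matchings of at most $L$
edges, called \emph{groups}. There are at most $5+800m/q^2\le q/2$ groups. The
plane has $q+1$ directions, so we can give each group two directions of its own.
We call the lines in these directions the \emph{rows} and \emph{columns} of the
group.

We place the vertices $v$ of $\Gamma$ one at a time at points $p_v$. Whenever an
end of an edge is placed, its point is \emph{marked} for the group of that edge.
When the second end $v$ of an edge $uv$ is placed, we also mark the
\emph{midpoint} $p_{uv}$, where the row through $p_u$ meets the column through
$p_v$. For each group we maintain two conditions: no point is marked twice, and
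each row contains at most $q/40+1$ marked ends. A midpoint lies in the row of
the first end of its edge, so each row then contains at most $q/20+2$ marked
points.

When we place $v$, each edge $uv$ forbids the following points, where marks,
rows and columns refer to the group of $uv$:
\begin{itemize}
\item the marked points, of which there are at most $3L$;
\item the points of the rows that contain at least $q/40$ marked ends, of which
there are at most $q\cdot2L/(q/40)=80L$;
\item if $u$ is already placed, the points of the row through $p_u$ and of the
columns that meet this row in a marked point, of which there are at most
$q+q(q/20+2)$.
\end{itemize}
Since $q\ge40$, at most $3(83L+q^2/20+3q)<q^2$ points are forbidden. The edges
at $v$ lie in different groups, and any point that is not forbidden preserves
both conditions.

Map the path that replaces $uv$ to the path formed by $p_u$, its row, $p_{uv}$,
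its column, and $p_v$. Different groups use different lines, and within a group
all marked points are distinct. So no edge of $R$ is used twice.

(ii) Partition the vertices of $\Gamma$ into $O(\sqrt m)$ stable sets of size at
most $\sqrt m$, by dividing the classes of a greedy $4$-colouring. Identifying
the vertices of each set gives a loopless multigraph of maximum degree at most
$3\sqrt m$. Colour its edges greedily with $O(\sqrt m)$ colours. Map each vertex
of $\Gamma$ to its stable set, and each subdividing vertex to the colour of its
edge. This is an embedding in the complete bipartite graph between the sets and
the colours.
\end{proof}

We can already show that the order $\sqrt k$ in Theorem~\ref{thm:cut} is best
possible.

\begin{theorem}\label{thm:tight}
For arbitrarily large $k$ there is a $k$-colourable $P_5$-free graph with
$n=\Theta(k^{3/2})$ vertices in which every set $A$ with $n/4\le|A|\le3n/4$ has
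$\nu(A)=\Omega(\sqrt k)$. In particular, $P_5$-free graphs have unbounded
sim-width.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a cubic expander with $m$ edges, and embed $\Gamma^{(4)}$ in $R$
by Lemma~\ref{lem:embed}(i). For each vertex $a$ of $\Gamma^{(4)}$, let $G_a$ be
a clique whose vertices are the edges of $\Gamma^{(4)}$ incident with $a$. The
assembly is $P_5$-free and has $n=4m$ vertices. The sets $V_r$ cover it and are
$3$-colourable, so it is $k$-colourable for $k=3|V(R)|=\Theta(m^{2/3})$.

The graphs $\Gamma^{(4)}$ are also expanders of bounded degree. Hence, if $A$
contains between a quarter and three quarters of the edges of $\Gamma^{(4)}$,
then $\Omega(m)$ vertices $a$ are incident both with an edge in $A$ and with an
edge outside $A$. Some $\Omega(m^{1/3})$ of them have the same image in $R$.
Their gadgets are pairwise anticomplete, and each contains an edge crossing $A$.
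For the last statement, note that a tree of maximum degree three has an edge
with at least a third of the leaves on each side.
\end{proof}

\subsection{Encoding the Constraints}

\begin{theorem}\label{thm:reduction}
From a constraint system with $m$ constraints and $N$ values, one can construct
in time polynomial in $m$ and $N$ an integer $k=O(m^{2/3})$ and a $P_5$-free
graph with $O(mN^2)$ vertices that is $k$-colourable if and only if the system
is satisfiable. The same holds with a $(P_5+P_1)$-free graph and
$k=O(m^{1/2})$.
\end{theorem}

\begin{proof}
Replace each variable by one copy for each constraint containing it, and join
the copies in a path of equality constraints. The variables and constraints now
form a simple graph with $O(m)$ edges and maximum degree at most three. An edge
can be subdivided by adding a further copy and an equality. By
Lemma~\ref{lem:embed}, we may therefore assume that the graph $\Gamma$ of the
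system has $O(m)$ edges, maximum degree at most three, and an embedding $h$ in a
graph $R$ as in (i), or as in (ii) for the second statement. Delete the nodes of
$R$ outside the image of $h$, and put $k=13|V(R)|$.

\medskip
\noindent\emph{The gadgets.} For each constraint $ab$, let $Z_{ab}$ have one
vertex for each forbidden pair of values. Let $B$ be the graph on $13$ nodes
formed by three $5$-cycles that share one node $x$. Given a variable $a$, assign
its constraints to different cycles of $B$. Write the nodes of a cycle in order
as $x=y_0,y_1,\ldots,y_4$. Each vertex of $G_a$ carries an interval of integers
at one node of $B$, or at each end of one edge of $B$. The vertices are as
follows.
\begin{itemize}
\item For each node $y$ of $B$, a \emph{palette vertex} $\pi_y$ with the
interval $[1,N]$ at $y$.
\item For each cycle, each $j\in\{0,1,2,3\}$ and each $i\in\{1,\ldots,N\}$, a
\emph{link} with $(-\infty,i-1]$ at $y_j$ and $[i,\infty)$ at $y_{j+1}$.
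\item For each constraint $ab$, the vertices of $Z_{ab}$. A vertex whose pair
gives the value $i$ to $a$ carries $(-\infty,i-1]$ at the node $y_4$ of the
cycle assigned to $ab$, and $[i+1,\infty)$ at $x$.
\end{itemize}
Two vertices of $G_a$ are non-adjacent if and only if they carry intersecting
intervals at a common node.

The palette is a clique on $13$ vertices. Two vertices attached to the same edge
of $B$ carry intersecting intervals at both of its ends. In particular, $Z_{ab}$
is stable. It also follows that two vertices with intervals at a node $y$ are
non-adjacent exactly when their intervals at $y$ intersect. If $G_a$ contained
an induced $2P_2$, then by Lemma~\ref{lem:square}, applied with $B$ as the host
graph, its four vertices would have intervals at a common node. These intervals
would represent an induced $4$-cycle, which is impossible in an interval graph.
So $G_a$ is $2P_2$-free.

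Let $G$ be the assembly. It has $O(mN^2)$ vertices, and by
Lemma~\ref{lem:assembly} it belongs to the required class.

\medskip
\noindent\emph{From a solution to a colouring.} We use the $k$ colours $(r,y)$,
where $r$ is a node of $R$ and $y$ is a node of $B$. Let $t_a$ be the value of
$a$ in the solution. A vertex of $G_a$ may take the colour $(h(a),y)$ if it has
an interval at $y$ that contains $t_a$. Every palette vertex and every link may
take some colour. So may a vertex of $Z_{ab}$ with pair $(i,j)$, because
$t_a\ne i$ or $t_b\ne j$. Give each vertex one colour that it may take. Two
vertices of colour $(r,y)$ either lie in different gadgets at $r$, or lie in the
same one and have intersecting intervals at $y$. In both cases they are
non-adjacent.

\medskip
\noindent\emph{From a colouring to a solution.} Take a $k$-colouring of $G$, and
choose one gadget at each node $r$ of $R$. The chosen palettes together form a
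clique on $k$ vertices. Let $C_r$ be the set of $13$ colours on the palette
chosen at $r$. A vertex $v$ with $r\notin\rho(v)$ is adjacent to all of that
palette. So the colour of $v$ lies in $C_r$ for some $r\in\rho(v)$.

Fix a variable $a$. The palette of $G_a$ uses each colour of $C_{h(a)}$ once,
and the links of $G_a$ also have colours in $C_{h(a)}$. The vertices of $G_a$
with the same colour as $\pi_y$ all have intervals at $y$, and these intervals
intersect pairwise. They therefore have a common point
$t_a(y)\in\{1,\ldots,N\}$. On any cycle, the link with parameters $j$ and
$i=t_a(y_j)$ cannot have the colour of $\pi_{y_j}$. So it has the colour of
$\pi_{y_{j+1}}$, and $t_a(y_{j+1})\ge t_a(y_j)$. Consequently
$t_a(y_4)\ge t_a(x)$.

We give each variable $a$ the value $t_a(x)$. Consider a vertex of $Z_{ab}$ with
pair $(i,j)$. By symmetry, assume that its colour lies in $C_{h(a)}$. It then
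has the colour of $\pi_{y_4}$ or of $\pi_x$ in $G_a$. In the first case
$t_a(x)\le t_a(y_4)<i$, and in the second case $t_a(x)>i$. So the pair $(i,j)$
is avoided, and all constraints are satisfied.
\end{proof}

\begin{corollary}\label{cor:lower}
Assume (H), and let $0<\varepsilon<1$. No algorithm, given $k$ and a $P_5$-free
graph, decides $k$-colourability in time $n^{O(k^{3/2-\varepsilon})}$. For
$(P_5+P_1)$-free graphs, no algorithm does so in time
$n^{O(k^{2-\varepsilon})}$.
\end{corollary}

\begin{proof}
A 3-SAT formula with $M$ clauses is a constraint system with $N=3$ and at most
$3M$ constraints: each clause is a variable that selects one of its literals,
and a constraint for each literal requires it to be true if selected.
Theorem~\ref{thm:reduction} gives a graph with $O(M)$ vertices. Either algorithm
would then decide the formula in time $2^{O(M^{1-\varepsilon/2}\log M)}$, which
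is $2^{O(M^{1-\varepsilon/3})}$.
\end{proof}

Theorem~\ref{thm:reduction} also applies when a factor depending on $k$ is
allowed. An $f(k)\,n^{O(k^{3/2-\varepsilon})}$ algorithm for $P_5$-free graphs
would solve every constraint system in time
$g(m)\,N^{O(m^{1-2\varepsilon/3})}$ for some function $g$.

\section{Summary}\label{sec:summary}

The $k$-{\sc colourability} problem for $P_5$-free graphs, including its list
and weighted versions, can be solved in time $n^{O(k^{3/2})}$. Under (H), the
constant $3/2$ is optimal, and the bound fails once $P_5$ is replaced by
$P_5+P_1$. The separator theorem behind the algorithm is tight up to a constant
factor without any hypothesis.

Our lower bound does not exclude savings of a factor $k^{o(1)}$ in the exponent.
This and two related questions remain open.
\begin{itemize}
\item Can $k$-{\sc colourability} of $P_5$-free graphs be decided in time
$f(k)\,n^{o(k^{3/2})}$? By Theorem~\ref{thm:reduction}, all constraint systems
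could then be solved in time $g(m)\,N^{o(m)}$.
\item For fixed $s$, can $k$-{\sc colourability} of $(P_5+sP_1)$-free graphs be
decided in time $n^{O(k^2)}$?
\item Does every $k$-colourable $P_5$-free graph have sim-width $O(\sqrt k)$?
\end{itemize}

\end{document}
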